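\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ksetcover}{\textnormal{\textsc{$k$-SetCover}}}
\newcommand{\wtwo}{\mathsf{W[2]}}
\newcommand{\wone}{\mathsf{W[1]}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Zq}{\mathbb{Z}_q}

\begin{document}

\title{A Short Proof that Constant-Gap $k$-SetCover is W[2]-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Ren, Sun and Wang showed that approximating \ksetcover{} within any constant ratio is $\wtwo$-hard. We give a simpler proof. We name the sets by binary strings, and replace a solution by all linear combinations of its strings modulo a constant. The result is a deterministic one-step reduction, whose analysis needs one application of inclusion--exclusion and the fact that few strings can be told apart on few coordinates. It uses no threshold graphs, weights, finite fields or constructions of hash families.
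\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \ksetcover{} consists of a family $S$ of subsets of a universe $U$ and an integer $k$, and asks whether $k$ members of $S$ suffice to cover $U$. In polynomial time, the greedy algorithm achieves ratio $1+\ln|U|$~\cite{Joh74}, and the leading term is optimal unless $\mathsf{P}=\mathsf{NP}$~\cite{DS14}. With $k$ as the parameter, the exact problem is $\wtwo$-complete~\cite{DF95}. The weakest hypothesis under which one can hope to exclude FPT approximation algorithms is therefore $\wtwo\ne\fpt$.

Under the stronger hypothesis $\wone\ne\fpt$, Chen and Lin~\cite{CL19} excluded all constant ratios. Larger ratios were excluded in~\cite{KLM19,Lin19}, and near-logarithmic ones by Guruswami and Ren~\cite{GR26} and by Lin and Zheng~\cite{LZ26}, both of whom also report independent work of Karthik C.\,S. These results start from $\wone$-hard problems. Hardness under $\wtwo\ne\fpt$ is due to Lin, Ren, Sun and Wang~\cite{LRSW23}, whose main theorem is the following.

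\begin{theorem}[\cite{LRSW23}]
\label{thm:main}
For every constant $c\ge1$, approximating \ksetcover{} within ratio $c$ is $\wtwo$-hard. In particular, no FPT algorithm achieves a constant ratio unless $\wtwo=\fpt$.
\end{theorem}

\medskip\noindent\textbf{Previous proofs.} We know of two routes to this theorem.
\begin{itemize}
\item The proof in~\cite{LRSW23} turns a Reed--Solomon code into a threshold graph, following~\cite{KN21}, and establishes a robust threshold property for it. Composing this graph with the input gives a weighted instance with two kinds of sets. Soundness splits into two cases, according to the kind on which a cover overspends. A further reduction from~\cite{CL19} removes the weights.
\item Lin and Zheng~\cite{LZ26} reduce exact \ksetcover{} with universe size $u^{\Theta(1/\gamma)}$ to $\gamma$-gap \ksetcover{} with universe size $u$. Their reduction also handles super-constant $\gamma$. It passes through monotone formulas of depth four, and needs constructions of a linear hash family and of a list-recoverable code. As stated it is randomized, so for constant $\gamma$ it gives Theorem~\ref{thm:main} under randomized reductions.
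\end{itemize}

\medskip\noindent\textbf{Our results.} We prove Theorem~\ref{thm:main} by a direct, deterministic, many-one reduction. The new instance is unweighted and has one kind of set. The proof consists of Lemma~\ref{lem:list} and Theorem~\ref{thm:reduction}, and the only result it quotes is the $\wtwo$-completeness of the exact problem. We do not revisit the separate polynomial-time lower bound that~\cite{LRSW23} derives from $\wone\ne\fpt$; see~\cite{GR26,LZ26} for stronger results under that hypothesis.

\subsection{Our Techniques}
\label{subsec:tech}

\noindent\textbf{Our Reduction.} In a no-instance, every $k$-tuple of sets misses some element. Hence any $c$ candidate tuples can be refuted together by $c$ elements, one for each, and we can afford a universe containing all $c$-tuples of elements. The difficulty is that a selection of $ck$ sets contains far more than $c$ candidates.

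We therefore make each candidate expensive. Name the sets by binary strings, so that a candidate is a binary matrix $Z$ with $k$ columns. To propose $Z$, one must select all $q^k$ pairs $(\lambda,Z\lambda\bmod q)$, where $q=c^2+1$. Two candidates share at most a $1/q$ fraction of their pairs, and it follows that a budget of $cq^k$ pays for at most $c$ candidates.

We would now like a new element for every selection within this budget, which refutes its candidates and which the selection fails to cover. There are too many selections for this. So an element records only the restriction of a selection to a few coordinates, enough to tell its strings apart. This is consistent with the encoding, because deleting rows of $Z$ commutes with forming $Z\lambda$.

\medskip\noindent\textbf{Sources of the Ideas.} The closest earlier argument is that of Lin and Zheng~\cite{LZ26}, and we follow its plan: encode the solution, enumerate the hashed images of small selections, and show that each image admits few candidates. The individual devices also have earlier sources. Restricting an instance to $k$ hash values is due to Marx~\cite{Mar13}. Refuting several candidates by a tuple of elements is from~\cite{Lin19,LRSW23}. Elements that are covered by anything outside a listed pattern appear in~\cite{LRSW23,GR26,LZ26}. Our encoding is a Hadamard encoding of $k$ vectors, which Lin~\cite{Lin21} used for $k$-\textsc{Clique}. Separating strings by a few coordinates is folklore.

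Our contribution is to carry out the plan bit by bit, modulo a constant. Hashing then becomes deletion of coordinates, and list recovery becomes inclusion--exclusion. Nothing is left to construct or to derandomize, and no intermediate problem is needed.

\section{Preliminaries}
\label{sec:prelims}

We write an instance as a bipartite graph $\Gamma=(S,U,E)$, and say that $s\in S$ \emph{covers} $u\in U$ if $(s,u)\in E$. A \emph{cover} is a subset of $S$ that covers every element of $U$. The least size of a cover is $\OPT(\Gamma)$, which is $\infty$ if there is none. Given $\Gamma$ and a parameter $k\ge1$, deciding whether $\OPT(\Gamma)\le k$ is $\wtwo$-complete~\cite{DF95}.

The \emph{$c$-gap} problem is to distinguish $\OPT(\Gamma)\le k$ from $\OPT(\Gamma)>ck$. An \emph{FPT $c$-approximation algorithm}, given $(\Gamma,k)$ with $\OPT(\Gamma)\le k$, finds a cover of size at most $ck$ in time $f(k)\cdot|\Gamma|^{O(1)}$ for some computable $f$. Such an algorithm solves the $c$-gap problem: run it for this long, and accept if it returns a cover of size at most $ck$.

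Throughout, $c\ge1$ is a fixed integer, and
\[
q=c^2+1,\qquad K=q^k,\qquad h=cK.
\]
All matrix arithmetic is in the ring $\Zq$ of integers modulo $q$, which need not be a field. For a vector $w$ and a set $J$ of coordinates, $w_J$ is the restriction of $w$ to $J$. For a matrix $Z$, the submatrix $Z_J$ consists of the rows indexed by $J$. Thus $(Z\lambda)_J=Z_J\lambda$.

\section{Graphs of Binary Matrices}
\label{sec:graphs}

The gap comes from the fact that a small set contains the graphs of only a few binary matrices.

\begin{definition}
Let $J$ be a finite set. The \emph{graph} of a matrix $A\in\{0,1\}^{J\times k}$ is the $K$-element set
\[
G(A)=\{(\lambda,A\lambda):\lambda\in\Zq^k\}.
\]
The \emph{candidates} of a set $W\subseteq\Zq^k\times\Zq^J$ are the members of
\[
L(J,W)=\{A\in\{0,1\}^{J\times k}:G(A)\subseteq W\}.
\]
\end{definition}

\begin{lemma}
\label{lem:list}
If $|W|\le h$, then $|L(J,W)|\le c$.
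\end{lemma}

\begin{proof}
If $A\ne A'$ are binary matrices, then $A-A'$ has an entry $\pm1$, say in column $i$. Once the other coordinates of $\lambda$ are fixed, at most one value of $\lambda_i$ satisfies $(A-A')\lambda=0$. Hence $|G(A)\cap G(A')|\le K/q$. By inclusion--exclusion, the union of the graphs of $c+1$ distinct matrices has size at least
\[
(c+1)K-\binom{c+1}{2}\frac{K}{q}>cK=h,
\]
since $\binom{c+1}{2}\le c^2<q$. So this union is not contained in $W$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:reduction}

\begin{theorem}
\label{thm:reduction}
A deterministic algorithm transforms any instance $\Gamma=(S,U,E)$ and parameter $k$ into an instance $\Gamma'=(S',U',E')$ such that:
\begin{itemize}
\item (Completeness) $\OPT(\Gamma)\le k$ implies $\OPT(\Gamma')\le K$.
\item (Soundness) $\OPT(\Gamma)>k$ implies $\OPT(\Gamma')>cK$.
\item The running time is $f(k,c)\cdot|\Gamma|^{O(c)}$ for a computable function $f$.
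\end{itemize}
\end{theorem}

\begin{proof}
By adding sets that cover nothing, we may assume that $S=\{0,1\}^d\subseteq\Zq^d$, where $2^d=O(|\Gamma|)$. We define $\Gamma'$ as follows.
\begin{itemize}
\item The sets are the pairs $(\lambda,w)\in S'=\Zq^k\times\Zq^d$.
\item The elements of $U'$ are all triples $(J,W,\varphi)$ with
\[
J\subseteq[d],\ \ |J|\le h^2,\qquad
W\subseteq\Zq^k\times\Zq^J,\ \ |W|\le h,\qquad
\varphi:L(J,W)\to U.
\]
(If $L(J,W)$ is empty, then $\varphi$ is the empty function.)
\item The set $(\lambda,w)$ covers the element $(J,W,\varphi)$ if at least one of the following holds:
\begin{description}
\item[(a)] $(\lambda,w_J)\notin W$;
\item[(b)] $w\in S$, and for some $A\in L(J,W)$, the vector $w_J$ is a column of $A$ and $w$ covers $\varphi(A)$ in $\Gamma$.
\end{description}
\end{itemize}

\noindent\emph{Running time.} We have $|S'|=K\cdot(2^d)^{\log_2q}$. There are at most $2^d$ choices of $J$. For each of them, the number of choices of $W$ and the time to list $L(J,W)$ by exhaustive search are bounded by a computable function of $k$ and $c$, because $|J|\le h^2$. By Lemma~\ref{lem:list}, there are at most $(|U|+1)^c$ choices of $\varphi$. Conditions (a) and (b) can be checked directly, so the time bound follows.

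\medskip\noindent\emph{Completeness.} Let $Z\in\{0,1\}^{d\times k}$ be a matrix whose columns cover $U$. We show that the $K$ sets in $G(Z)\subseteq S'$ cover $U'$. Fix an element $(J,W,\varphi)$ and put $A=Z_J$.

If $A\notin L(J,W)$, then $(\lambda,A\lambda)\notin W$ for some $\lambda$, and $(\lambda,Z\lambda)$ covers the element by (a). If $A\in L(J,W)$, then some column $w=Ze_i$ covers $\varphi(A)$, where $e_i$ is the $i$-th unit vector. Since $w_J$ is a column of $A$, the set $(e_i,w)\in G(Z)$ covers the element by (b).

\medskip\noindent\emph{Soundness.} Suppose that $\OPT(\Gamma)>k$, and let $Y\subseteq S'$ have size at most $h=cK$. We exhibit an element that $Y$ does not cover. Let
\[
X=\{w\in S:(\lambda,w)\in Y\text{ for some }\lambda\}.
\]
For each pair of distinct strings in $X$, choose a coordinate where they differ, and let $J$ be the set of chosen coordinates. Then $|J|\le h^2$, and $w\mapsto w_J$ is injective on $X$. Let
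\[
W=\{(\lambda,w_J):(\lambda,w)\in Y\},
\]
so that $|W|\le h$. For each $A\in L(J,W)$, injectivity shows that there are at most $k$ strings $w\in X$ for which $w_J$ is a column of $A$. Since $\OPT(\Gamma)>k$, some element of $U$ is covered by none of them; let $\varphi(A)$ be such an element.

Then $(J,W,\varphi)\in U'$. No member of $Y$ satisfies (a), by the choice of $W$, and none satisfies (b), by the choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rounding up, we may assume that $c$ is an integer. The new parameter $K=(c^2+1)^k$ depends only on $k$ and $c$. So for fixed $c$, Theorem~\ref{thm:reduction} is an FPT reduction from the $\wtwo$-complete problem \ksetcover{} to its $c$-gap version. An FPT $c$-approximation algorithm would solve the latter, and hence imply $\wtwo=\fpt$.
\end{proof}

\begin{remark}
The size of the new parameter plays no role in Theorem~\ref{thm:main}, but it is easily made linear in $k$; in~\cite{LRSW23} it is $2k^5$. Let $\lambda$ range over a list of $K$ vectors in $\Zq^k$, with repeated vectors treated as distinct labels. The proofs above remain valid, for any constant $q\ge2$, provided that the list contains $e_1,\ldots,e_k$ and that each nonzero $\delta\in\{0,\pm1\}^k$ is orthogonal to at most $K/(c^2+1)$ of its members.

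Take $q=3(c^2+1)$ and draw $4qk$ independent uniform vectors. A given $\delta$ is orthogonal to $4k$ of them in expectation. By the Chernoff bound, it is orthogonal to $8k$ or more with probability at most $e^{-4k/3}<3^{-k}$. Hence some outcome avoids this event for every $\delta$, and exhaustive search finds one in time depending only on $k$ and $c$. Appending the unit vectors gives a list of length $K=(12c^2+13)k$, in which each $\delta$ is orthogonal to at most $9k\le K/(c^2+1)$ members.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Linear combinations modulo a constant suffice to turn the difference between $k$ and $k+1$ sets into any constant gap. As in~\cite{LRSW23}, the new universe can have size $|U|^c$ or more, so the reduction is FPT only for constant $c$. The following question from that paper is therefore untouched by our argument.

\begin{question}[\cite{LRSW23}]
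Does $\wtwo\ne\fpt$ exclude FPT algorithms for \ksetcover{} with some unbounded approximation ratio?
\end{question}

Lin and Zheng~\cite{LZ26} show that $\wtwo$-hardness of a super-constant gap would make the exact problem with $n$ sets and $n^{o(1)}$ elements $\wtwo$-hard under randomized FPT Turing reductions.

\begin{thebibliography}{LRSW23}

\bibitem[CL19]{CL19}
Yijia Chen and Bingkai Lin.
The constant inapproximability of the parameterized dominating set problem.
\emph{SIAM J. Comput.}, 48(2), 2019. arXiv:1511.00075.

\bibitem[DF95]{DF95}
Rodney G. Downey and Michael R. Fellows.
Fixed-parameter tractability and completeness I: Basic results.
\emph{SIAM J. Comput.}, 24(4), 1995.

\bibitem[DS14]{DS14}
Irit Dinur and David Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, 2014.

\bibitem[GR26]{GR26}
Venkatesan Guruswami and Xuandi Ren.
Almost optimal FPT inapproximability for $k$-SetCover.
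arXiv:2609.19685, 2026.

\bibitem[Joh74]{Joh74}
David S. Johnson.
Approximation algorithms for combinatorial problems.
\emph{J. Comput. Syst. Sci.}, 9(3), 1974.

\bibitem[KLM19]{KLM19}
Karthik C.\,S., Bundit Laekhanukit, and Pasin Manurangsi.
On the parameterized complexity of approximating dominating set.
\emph{J. ACM}, 66(5), 2019. arXiv:1711.11029.

\bibitem[KN21]{KN21}
Karthik C.\,S. and Inbal Livni-Navon.
On hardness of approximation of parameterized set cover and label cover: Threshold graphs from error correcting codes.
In \emph{SOSA}, 2021. arXiv:2009.02778.

\bibitem[Lin19]{Lin19}
Bingkai Lin.
A simple gap-producing reduction for the parameterized set cover problem.
In \emph{ICALP}, 2019. arXiv:1902.03702.

\bibitem[Lin21]{Lin21}
Bingkai Lin.
Constant approximating $k$-clique is W[1]-hard.
In \emph{STOC}, 2021.

\bibitem[LRSW23]{LRSW23}
Bingkai Lin, Xuandi Ren, Yican Sun, and Xiuhan Wang.
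Constant approximating parameterized $k$-SetCover is W[2]-hard.
In \emph{SODA}, 2023. arXiv:2202.04377.

\bibitem[LZ26]{LZ26}
Bingkai Lin and Xin Zheng.
Near-logarithmic inapproximability of parameterized set cover.
arXiv:2609.19623, 2026.

\bibitem[Mar13]{Mar13}
D\'aniel Marx.
Completely inapproximable monotone and antimonotone parameterized problems.
\emph{J. Comput. Syst. Sci.}, 79(1), 2013. arXiv:1711.03886.

\end{thebibliography}

\end{document}
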